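\documentclass[a4paper,12pt]{article}

\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[title]{appendix}
\usepackage[colorlinks,linkcolor=black,citecolor=black]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]

\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\gin}{g_{\mathrm{in}}}

\title{The voltage-conductance kinetic system: a Gaussian comparison and a short proof of exponential ergodicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

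\begin{document}
\maketitle

\begin{abstract}
The linear voltage-conductance equation is a degenerate Fokker--Planck equation with a reset in the voltage and a reflection in the conductance. Dou, Kong, Xu and Zhou showed that the law of the associated process solves it weakly and converges exponentially fast in a weighted total variation norm. We give a short, self-contained proof of their theorem. In suitable coordinates, and away from the boundary, the process is an integrated Brownian motion with a drift, so Girsanov's theorem bounds its law from above in terms of a Gaussian measure. This one inequality yields both the existence of a density and the overlap of transition probabilities needed in Harris' theorem. We use no regularity theory and no lower bound on a density.
\end{abstract}

\noindent{\small\textbf{Mathematics Subject Classification:} 35B40, 35Q84, 37A25, 60J60, 92B20}

\section{Introduction}

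The voltage-conductance equation was introduced in \cite{CTSM,CTRM} as a model for a large population of integrate-and-fire neurons. Its unknown $p(t,v,g)$ is the density of neurons with voltage $v\in(V_R,V_F)$ and conductance $g>0$. In the linear case it reads
\begin{equation}\label{eq:pde}
\p_tp+\p_v\big(J(v,g)p\big)=\p_g\big((g-\gin)p\big)+a\,\p_{gg}p,\qquad t>0,
\end{equation}
with the velocity field
\begin{equation*}
J(v,g)=g_L(V_R-v)+g(V_E-v)
\end{equation*}
and constants $a,\gin,g_L>0$ and $V_R<V_F<V_E$.

The conductance diffuses on the half line, and no mass crosses its endpoint:
\begin{equation}\label{eq:bc-g}
(g-\gin)p+a\,\p_gp=0\qquad\text{at }g=0.
\end{equation}
The voltage is only transported. A neuron that reaches the threshold $V_F$ spikes and starts again from $V_R$. The field $J(V_F,\cdot)$ changes sign at $g_F:=g_L(V_F-V_R)/(V_E-V_F)$, and the boundary condition changes type there:
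\begin{equation}\label{eq:bc-v}
\begin{aligned}
&(Jp)(t,V_R,g)=(Jp)(t,V_F,g)&&\text{for }g>g_F,\\
&p(t,V_R,g)=p(t,V_F,g)=0&&\text{for }g\le g_F.
\end{aligned}
\end{equation}
The initial datum is an arbitrary probability measure $\mu_0$.

The analysis of \eqref{eq:pde}--\eqref{eq:bc-v} began with Perthame and Salort \cite{PS}, who studied the steady state and proved convergence of the $g$-marginal. Convergence of the full solution, without a rate, was obtained in \cite{DPSZ}. Dou, Kong, Xu and Zhou \cite{DKXZ} then proved exponential convergence by applying Harris' theorem to an associated stochastic process. Fonte Sanchez and Mischler \cite{FM} later gave an analytic proof, with constructive constants and in weighted $L^p$ spaces. For the nonlinear equation we refer to \cite{FM,FMS} and to the survey \cite{CR}.

The difficulty is that the noise acts on $g$ alone, while convergence in total variation requires mass to spread in both variables. Both proofs of exponential convergence obtain this spreading from regularity theory. In \cite{DKXZ}, H\"ormander's theorem is applied to the process itself, to a process without reset and to an absorbed process, in the last two cases also with respect to the starting point. It is combined with support theorems for ordinary and reflected diffusions and with a decomposition over successive spikes. In \cite{FM}, the argument rests on an ultracontractivity estimate, proved by the methods of Nash and Moser, and on interior H\"older regularity.

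The purpose of this paper is to prove the main theorem of \cite{DKXZ} without any of these tools. For a signed measure $\xi$ and $\beta\ge0$, put
\begin{equation}\label{eq:norm}
\|\xi\|_\beta:=\int(1+\beta W)\,d|\xi|,\qquad W(v,g):=(g-\gin)^2 .
\end{equation}

\begin{theorem}[Main result]\label{thm:main}
Let $\mu_t$ be the law at time $t$ of the process \eqref{eq:sde-v}--\eqref{eq:sde-g} with initial law $\mu_0$. Then $(\mu_t)_{t\ge0}$ is a weak solution of \eqref{eq:pde}--\eqref{eq:bc-v} in the sense of Definition~\ref{def:weak}. The process has a unique invariant probability measure $\pi$, and there are $C,\lambda,\beta>0$, independent of $\mu_0$, such that
\begin{equation}\label{eq:main}
\|\mu_t-\pi\|_\beta\le Ce^{-\lambda t}\|\mu_0-\pi\|_\beta,\qquad t\ge0.
\end{equation}
\end{theorem}

The proof rests on two observations. First, take $y=-\log(V_E-v)$ and its time derivative as coordinates. Until it meets the boundary, the process is then an integrated Brownian motion with a drift. Girsanov's theorem and the Cauchy--Schwarz inequality bound the probability of a set by a constant times the square root of its Gaussian measure (Lemma~\ref{lem:gauss}). Second, this \emph{upper} bound is enough. It shows that null sets are not charged. For short times it also shows that the laws issued from two nearby points overlap, because two nearly equal Gaussian measures cannot both be concentrated on disjoint sets.

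Much of the framework comes from earlier work. From \cite{DKXZ} we take the process, the notion of weak solution and its derivation by It\^o's formula, the function $W$, and the plan of first steering the process towards a zero of $J$. That plan is in the spirit of \cite{MSH}. A change of the voltage variable was used in \cite{CDZ} to reduce a separable field $gf(v)$ to $g$, and our $y$ is that variable for $f(v)=V_E-v$. Comparing a Langevin process with a Gaussian one is a classical idea; see \cite{Wu,LRR}. The form of Harris' theorem that we use is that of \cite{HM,CM}. Our contribution is the reduction of the leaky model to Lemma~\ref{lem:gauss}, and the use of that lemma for both halves of Theorem~\ref{thm:main}. No result of \cite{DKXZ} or \cite{FM} is invoked.

Section~\ref{sec:process} constructs the process. Section~\ref{sec:weak} proves the Gaussian comparison and shows that the law is a weak solution. Section~\ref{sec:conv} proves \eqref{eq:main}, and Section~\ref{sec:concl} contains closing remarks. Appendix~\ref{app:harris} recalls the proof of Harris' theorem.

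After an affine change of $v$ we may and do assume that
\begin{equation*}
V_R=0,\qquad V_F=1 .
\end{equation*}
The parameters $a,\gin,g_L>0$ and $V_E>1$ remain arbitrary, so the normalization $a=\gin=1$ of \cite{DKXZ} is a special case. We write $\sigma:=\sqrt{2a}$ and
\begin{equation}\label{eq:gamma}
J(v,g)=(V_E-v)\big(g-\gamma(v)\big),\qquad \gamma(v):=\frac{g_Lv}{V_E-v}.
\end{equation}
The function $\gamma$ increases on $[0,1]$ from $0$ to $g_F$.

\section{Probabilistic formulation: the process with reset}\label{sec:process}

Let $\cX:=[0,1)\times[0,\infty)$ and $\overline\cX:=[0,1]\times[0,\infty)$. Let $B$ be a standard Brownian motion, and let $X_0\sim\mu_0$ be an $\cX$-valued random variable independent of $B$. The process $X_t=(V_t,G_t)$ is defined by
\begin{align}
dV_t&=J(V_t,G_t)\,dt,\qquad\text{with $V_t:=0$ whenever $V_{t-}=1$},\label{eq:sde-v}\\
dG_t&=(\gin-G_t)\,dt+\sigma\,dB_t+dL_t,\qquad G_t\ge0.\label{eq:sde-g}
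\end{align}
Here $L$ is continuous and nondecreasing, starts from $0$, and increases only when $G_t=0$. The times $t>0$ with $V_{t-}=1$ are the \emph{spikes}. We denote them by $\tau_1<\tau_2<\cdots$, with $\tau_k=\infty$ if there are fewer than $k$.

\begin{proposition}\label{prop:process}
The system \eqref{eq:sde-v}--\eqref{eq:sde-g} has a pathwise unique global solution, which is a Markov process on $\cX$. Moreover:
\begin{enumerate}
\item[(i)] every bounded time interval contains finitely many spikes;
\item[(ii)] there is no spike at a time when $G_t<g_F$;
\item[(iii)] $\PP(G_t=0)=0$ for every $t>0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Equation \eqref{eq:sde-g} is a reflected equation with Lipschitz coefficients, so it has a pathwise unique continuous strong solution \cite{Tanaka}. Given $G$, the equation $\dot V=V_EG-(g_L+G)V$ is linear and preserves $V\ge0$. We solve it until $V$ reaches $1$, restart from $0$, and repeat. Since $\dot V\le V_EG$, the integral of $V_EG$ between two consecutive spikes is at least $1$. This gives (i) and global existence. By uniqueness, $X_{s+\cdot}$ is obtained from $X_s$ and $B_{s+\cdot}-B_s$ by the same rule as $X$ is from $X_0$ and $B$. This gives the Markov property.

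At a spike $t$, the voltage reaches $1$ from below, so $J(1,G_t)\ge0$. This is (ii).

If $G_t=0$, then integrating \eqref{eq:sde-g} over $[t-h,t]$ gives
\[
\sigma(B_t-B_{t-h})\le\int_{t-h}^tG_s\,ds\le h\max_{[0,t]}G,\qquad 0<h<t.
\]
But $h\mapsto B_t-B_{t-h}$ is a Brownian motion. By the law of the iterated logarithm, $\limsup_{h\downarrow0}(B_t-B_{t-h})/h=+\infty$ almost surely, and (iii) follows.
\end{proof}

We write $\PP^x$ and $\EE^x$ when $X_0=x$. The transition kernel is $\cP_t(x,A):=\PP^x(X_t\in A)$, and $\cP_t^*$ denotes its action on measures, so that $\mu_t=\cP_t^*\mu_0$.

\section{From the process to the kinetic equation}\label{sec:weak}

\subsection{Weak solutions}

Let $\cL:=J\p_v+(\gin-g)\p_g+a\p_{gg}$. Let $\mathbf\Phi$ be the set of $\phi\in C_c^\infty(\R^3)$ such that, for $t\ge0$ and $(v,g)\in\overline\cX$,
\begin{equation}\label{eq:test}
\phi(t,0,g)=\phi(t,1,g),\qquad \p_g\phi(t,v,0)=0.
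\end{equation}
These two constraints are dual to \eqref{eq:bc-v} and \eqref{eq:bc-g}. The following notion is that of \cite[Definition~3.1]{DKXZ}.

\begin{definition}\label{def:weak}
A family $(\mu_t)_{t\ge0}$ of probability measures on $\cX$ is a weak solution of \eqref{eq:pde}--\eqref{eq:bc-v} with initial datum $\mu_0$ if
\begin{enumerate}
\item $\mu_t$ is absolutely continuous with respect to Lebesgue measure for every $t>0$;
\item for all $T>0$ and $\phi\in\mathbf\Phi$,
\begin{equation}\label{eq:weak}
\int_\cX\phi(T,\cdot)\,d\mu_T=\int_\cX\phi(0,\cdot)\,d\mu_0+\int_0^T\!\!\int_\cX(\p_t+\cL)\phi(t,\cdot)\,d\mu_t\,dt.
\end{equation}
\end{enumerate}
\end{definition}

The first condition is the substantial one. We state it now and prove it in Section~\ref{sec:ac}.

\begin{proposition}\label{prop:ac}
For every $\mu_0$ and every $t>0$, the law of $X_t$ is absolutely continuous.
\end{proposition}

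\begin{theorem}\label{thm:weak}
The laws $(\mu_t)_{t\ge0}$ of the process form a weak solution of \eqref{eq:pde}--\eqref{eq:bc-v}.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:ac}, only \eqref{eq:weak} remains. It\^o's formula, applied between consecutive spikes, gives
\begin{align*}
\phi(T,X_T)-\phi(0,X_0)={}&\int_0^T(\p_t+\cL)\phi(t,X_t)\,dt+\sigma\int_0^T\p_g\phi(t,X_t)\,dB_t\\
&+\int_0^T\p_g\phi(t,X_t)\,dL_t+\sum_{\tau_k\le T}\big(\phi(\tau_k,0,G_{\tau_k})-\phi(\tau_k,1,G_{\tau_k})\big).
\end{align*}
Both terms on the second line vanish by \eqref{eq:test}. The remaining integrands are bounded, and taking expectations yields \eqref{eq:weak}.
\end{proof}

\subsection{The Gaussian comparison}

The map
\[
\Psi(v,g):=\big(-\log(V_E-v),\ g-\gamma(v)\big)
\]
is a diffeomorphism from $\{v<V_E\}$ onto $\R^2$. Note that its domain contains $\overline\cX$, including the threshold $v=1$. Set $(Y_t,U_t):=\Psi(X_t)$, and for $M>0$ let
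\[
\zeta_M:=\tau_1\wedge\inf\{t\ge0:\ G_t\notin(0,M)\}.
\]
Before $\zeta_M$ there is neither reset nor reflection. Hence, by \eqref{eq:gamma},
\begin{equation}\label{eq:langevin}
dY_t=U_t\,dt,\qquad dU_t=b(X_t)\,dt+\sigma\,dB_t\qquad(t<\zeta_M),
\end{equation}
where $b(v,g):=\gin-g-\gamma'(v)J(v,g)$. We put $\kappa_M:=\sigma^{-1}\max_{[0,1]\times[0,M]}|b|$.

For $h>0$ and $\Psi(x)=(y,u)$, let $\Gamma_h^x$ be the law of
\begin{equation}\label{eq:kolm}
\Big(y+hu+\sigma\int_0^hB_s\,ds,\ \ u+\sigma B_h\Big).
\end{equation}
This is the Gaussian measure on $\R^2$ with mean $(y+hu,u)$ and covariance matrix
\[
\sigma^2\begin{pmatrix}h^3/3&h^2/2\\ h^2/2&h\end{pmatrix},
\]
whose determinant is $\sigma^4h^4/12>0$. Thus $\Gamma_h^x$ has a density. Changing $x$ only translates this density, so $x\mapsto\Gamma_h^x$ is continuous in the total variation norm $\|\cdot\|_0$.

\begin{lemma}\label{lem:gauss}
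For all $x\in\cX$, all $h,M>0$ and every Borel set $A\subset\overline\cX$,
\begin{equation}\label{eq:gauss}
\PP^x\big(X_{h-}\in A,\ \zeta_M\ge h\big)^2\le e^{\kappa_M^2h}\,\Gamma_h^x\big(\Psi(A)\big).
\end{equation}
\end{lemma}

\begin{proof}
Let $F$ be the event on the left, and set
\[
f_t:=\sigma^{-1}b(X_t)\mathbf 1_{\{t<\zeta_M\}},\qquad
D_\pm:=\exp\Big(\pm\int_0^hf_t\,dB_t-\frac12\int_0^hf_t^2\,dt\Big).
\]
The process $f$ is progressively measurable and $|f|\le\kappa_M$. Girsanov's theorem for bounded drifts \cite[Section~3.5]{KS} says that $\EE^xD_\pm=1$, and that $\widetilde B_t:=B_t+\int_0^tf_s\,ds$ is a Brownian motion on $[0,h]$ under $d\QQ:=D_-\,d\PP^x$.

On $\{\zeta_M\ge h\}$, \eqref{eq:langevin} shows that $\Psi(X_{h-})$ equals \eqref{eq:kolm} with $\widetilde B$ in place of $B$. Therefore $\QQ(F)\le\Gamma_h^x(\Psi(A))$. Since $D_-^{-1}\le e^{\kappa_M^2h}D_+$, the Cauchy--Schwarz inequality gives
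\[
\PP^x(F)^2\le\EE^x[\mathbf 1_FD_-]\;\EE^x[D_-^{-1}]\le e^{\kappa_M^2h}\,\QQ(F).\qedhere
\]
\end{proof}

\subsection{Absolute continuity: proof of Proposition \ref{prop:ac}}\label{sec:ac}

We work with the left limit $X_{t-}$, so that a spike at time $t$ needs no separate treatment.

\begin{proof}[Proof of Proposition~\ref{prop:ac}]
Fix $t>0$. For rational $s\in(0,t)$ and integer $M\ge1$, let $F_{s,M}$ be the event that there is no spike in $(s,t)$ and that $0<G<M$ on $[s,t)$. By Proposition~\ref{prop:process}(i), (iii) and the continuity of $G$, almost surely one of these countably many events occurs.

Let $A\subset\overline\cX$ be a Borel set of Lebesgue measure zero. Then $\Psi(A)$ is also null. The Markov property at time $s$ and Lemma~\ref{lem:gauss} with $h=t-s$ give
\[
\PP\big(\{X_{t-}\in A\}\cap F_{s,M}\big)=\int_\cX\PP^x\big(X_{h-}\in A,\ \zeta_M\ge h\big)\,\mu_s(dx)=0.
\]
Hence $\PP(X_{t-}\in A)=0$, that is, the law of $X_{t-}$ is absolutely continuous. Taking $A=\{1\}\times[0,\infty)$ shows that almost surely $t$ is not a spike, so $X_t=X_{t-}$ almost surely.
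\end{proof}

\section{Exponential convergence}\label{sec:conv}

We use Harris' theorem in a form that asks only for an overlap between pairs of transition probabilities, and not for a common lower bound; see \cite{HM} and \cite[Section~3]{CM}. Its short proof is recalled in Appendix~\ref{app:harris}. We write $A^c:=\cX\setminus A$.

\begin{theorem}[Harris]\label{thm:harris}
Let $\cP$ be a Markov kernel on $\cX$. Suppose that there are $\alpha,\eta\in(0,1)$, $K>0$ and $R>2K/(1-\alpha)$ with the following properties.
\begin{enumerate}
\item (Lyapunov condition) $\cP W\le\alpha W+K$.
\item (Overlap condition) $\cP(x,A)+\cP(x',A^c)\ge\eta$ for all $x,x'\in\{W\le R\}$ and all Borel sets $A\subset\cX$.
\end{enumerate}
Then $\cP$ has a unique invariant probability measure $\pi$. Moreover, there are $\beta>0$ and $\theta\in(0,1)$ such that $\|\cP^*\mu-\pi\|_\beta\le\theta\|\mu-\pi\|_\beta$ for every probability measure $\mu$.
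\end{theorem}

We check the two conditions for $\cP=\cP_T$ with a suitable $T$. The second half of Theorem~\ref{thm:main} is then deduced in Section~\ref{sec:end}.

\subsection{The Lyapunov condition}

\begin{lemma}\label{lem:lyap}
For every $t\ge0$, we have $\cP_tW\le e^{-2t}W+a(1-e^{-2t})$.
\end{lemma}

\begin{proof}
The function $W$ does not depend on $v$, and $L$ increases only when $G=0$. It\^o's formula therefore gives
\[
d\big[e^{2t}(W(X_t)-a)\big]=2\sigma e^{2t}(G_t-\gin)\,dB_t-2\gin e^{2t}\,dL_t.
\]
So $e^{2t}(W(X_t)-a)$ is a local supermartingale, and it is bounded below on bounded time intervals. By Fatou's lemma, $e^{2t}(\cP_tW(x)-a)\le W(x)-a$.
\end{proof}

\subsection{The overlap condition}

Let $\cC:=\{x\in\cX: W(x)\le3a\}$, which is a bounded set.

\begin{proposition}\label{prop:overlap}
There are $T>0$ and $\eta\in(0,1)$ such that $\cP_T(x,A)+\cP_T(x',A^c)\ge\eta$ for all $x,x'\in\cC$ and all Borel sets $A\subset\cX$.
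\end{proposition}

Put $g^*:=g_F/2$, and let $v^*\in(0,1)$ solve $\gamma(v^*)=g^*$, so that $J(v^*,g^*)=0$. For $\delta>0$ let
\[
\cN_\delta:=\{(v,g)\in\cX:\ |v-v^*|\le\delta,\ |g-g^*|\le\delta\}.
\]
The proof has two steps.

\textit{Step 1}: From any point of $\cC$, the process reaches $\cN_\delta$ with probability bounded below (Lemma~\ref{lem:reach}).

\textit{Step 2}: For small $\delta$, the laws issued from two points of $\cN_\delta$ overlap after a short time (Lemma~\ref{lem:local}).

Both steps use the same pathwise estimate. Define
\[
N_t:=\sigma B_t+(\gin-g^*)t,\qquad E(\eps,T):=\Big\{\max_{0\le t\le T}|N_t|\le\eps\Big\}.
\]
This event does not depend on the starting point. It has positive probability for all $\eps,T>0$, because a Brownian path stays within any given distance of a given linear function vanishing at $0$, on a bounded interval, with positive probability \cite[Section~I.6]{Bass}. By continuity of $N$, its probability tends to $1$ as $T\downarrow0$.

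\begin{lemma}\label{lem:tube}
Let $0<\eps\le g^*$. On $E(\eps,T)$,
\[
|G_t-g^*|\le e^{-t/2}|G_0-g^*|+2\eps,\qquad 0\le t\le T.
\]
\end{lemma}

\begin{proof}
The process $H:=G-g^*-N$ is continuous, has finite variation, and satisfies $dH=-(H+N)\,dt+dL$. When $L$ increases, $H=-g^*-N\le0$. Hence
\[
d(H^2)\le-2H(H+N)\,dt\le(\eps^2-H^2)\,dt.
\]
It follows that $H_t^2\le e^{-t}H_0^2+\eps^2$. We conclude by $|G_t-g^*|\le|H_t|+\eps$.
\end{proof}

\begin{lemma}\label{lem:reach}
For every $\delta\in(0,g^*)$, there are $T_1,q>0$ such that $\cP_{T_1}(x,\cN_\delta)\ge q$ for all $x\in\cC$.
\end{lemma}

\begin{proof}
Choose $\eps>0$ with $3\eps\le\delta$ and $3\eps V_E/g_L\le\delta/2$. Choose $t_1>0$ with $e^{-t_1/2}|g-g^*|\le\eps$ for all $(v,g)\in\cC$. Finally, choose $T_1>t_1$ with $e^{-g_L(T_1-t_1)}\le\delta/2$.

Let $X_0\in\cC$ and suppose that $E(\eps,T_1)$ occurs. By Lemma~\ref{lem:tube}, $|G_t-g^*|\le3\eps\le\delta$ on $[t_1,T_1]$. In particular $G<g_F$ there, so this interval contains no spike. On it,
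\[
\frac{d}{dt}(V_t-v^*)=-(g_L+G_t)(V_t-v^*)+(V_E-v^*)(G_t-g^*).
\]
Since $G\ge0$ and $|V_{t_1}-v^*|\le1$, variation of constants gives
\[
|V_{T_1}-v^*|\le e^{-g_L(T_1-t_1)}+3\eps V_E/g_L\le\delta.
\]
Thus $X_{T_1}\in\cN_\delta$, and we may take $q:=\PP(E(\eps,T_1))$.
\end{proof}

\begin{lemma}\label{lem:local}
There are $h>0$ and $\delta\in(0,g^*)$ such that $\cP_h(x,A)+\cP_h(x',A^c)\ge1/4$ for all $x,x'\in\cN_\delta$ and all Borel sets $A\subset\cX$.
\end{lemma}

\begin{proof}
Take $M=g_F$ and write $\kappa=\kappa_M$. Choose $h>0$ so small that
\[
e^{\kappa^2h}<\frac98,\qquad \PP\big(E(g^*/4,h)\big)\ge\frac78 .
\]
Then use the continuity of $x\mapsto\Gamma_h^x$ to choose $\delta\in(0,g^*/4]$ such that
\begin{equation}\label{eq:delta}
e^{\kappa^2h}\big(1+\|\Gamma_h^x-\Gamma_h^{x'}\|_0\big)\le\frac98\qquad\text{for all }x,x'\in\cN_\delta.
\end{equation}

Let $X_0=x\in\cN_\delta$. On $E(g^*/4,h)$, Lemma~\ref{lem:tube} keeps $G$ in $(0,g_F)$ during $[0,h]$. So there is no spike in $[0,h]$, which gives $\zeta_M\ge h$ and $X_h=X_{h-}$. Lemma~\ref{lem:gauss} then yields
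\[
\cP_h(x,A)\le\frac18+\Big(e^{\kappa^2h}\,\Gamma_h^x(\Psi(A))\Big)^{1/2}.
\]
The same bound holds for $x'$ and $A^c$. The sets $\Psi(A)$ and $\Psi(A^c)$ are disjoint, so
\[
\Gamma_h^x(\Psi(A))+\Gamma_h^{x'}(\Psi(A^c))\le1+\|\Gamma_h^x-\Gamma_h^{x'}\|_0 .
\]
Adding the two bounds, and using \eqref{eq:delta} together with $\sqrt r+\sqrt s\le\sqrt{2(r+s)}$, we obtain
\[
\cP_h(x,A)+\cP_h(x',A^c)\le\frac14+\sqrt{2\cdot\frac98}=\frac74 .
\]
This inequality, applied to $A^c$ in place of $A$, is the claim.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:overlap}]
Take $h,\delta$ from Lemma~\ref{lem:local}, then $T_1,q$ from Lemma~\ref{lem:reach}, and put $T:=T_1+h$. For $x,x'\in\cC$, the Markov property at time $T_1$ gives
\[
\cP_T(x,A)+\cP_T(x',A^c)\ge q\Big(\inf_{z\in\cN_\delta}\cP_h(z,A)+\inf_{z'\in\cN_\delta}\cP_h(z',A^c)\Big)\ge\frac q4=:\eta.\qedhere
\]
\end{proof}

\subsection{End of the proof of Theorem \ref{thm:main}}\label{sec:end}

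\begin{proof}[Proof of Theorem~\ref{thm:main}]
The first assertion is Theorem~\ref{thm:weak}. Take $T$ from Proposition~\ref{prop:overlap}. By Lemma~\ref{lem:lyap}, the kernel $\cP_T$ satisfies the Lyapunov condition with $\alpha=e^{-2T}$ and $K=a(1-\alpha)$. Since $2K/(1-\alpha)=2a$, Theorem~\ref{thm:harris} applies with $R=3a$ and provides $\pi$, $\beta$ and $\theta$.

For every $s\ge0$, the measure $\cP_s^*\pi$ is invariant for $\cP_T$, hence equal to $\pi$. So $\pi$ is invariant for the process. It is the only such probability measure, because any other would also be invariant for $\cP_T$.

Lemma~\ref{lem:lyap} also gives $\cP_s(1+\beta W)\le(1+\beta a)(1+\beta W)$. Therefore $\|\cP_s^*\xi\|_\beta\le(1+\beta a)\|\xi\|_\beta$ for every finite signed measure $\xi$. Writing $t=nT+s$ with $0\le s<T$, we get
\[
\|\mu_t-\pi\|_\beta=\big\|\cP_s^*\big((\cP_T^*)^n\mu_0-\pi\big)\big\|_\beta\le(1+\beta a)\,\theta^n\,\|\mu_0-\pi\|_\beta .
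\]
This is \eqref{eq:main} with $C=(1+\beta a)/\theta$ and $\lambda=-T^{-1}\log\theta$.
\end{proof}

\section{Conclusion}\label{sec:concl}

Both the density of $\mu_t$ and the overlap condition came from the single estimate \eqref{eq:gauss}. The non-separable leak term, an obstacle for analytic methods, enters that estimate only through the drift $b$, which the change of measure removes. The reset enters the two arguments only through the facts that spikes do not accumulate and do not occur while $G<g_F$.

The method gives less information about the density than the earlier ones. It does not yield the interior smoothness shown in \cite{DKXZ} or the weighted $L^p$ estimates of \cite{FM}, neither of which is part of Theorem~\ref{thm:main}. We have also made no attempt to optimize $\lambda$. In the nonlinear model, $a$ and $\gin$ depend on the flux through $v=V_F$. A bound such as \eqref{eq:gauss} does not control this flux, so that problem requires further ideas.

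\begin{appendices}

\section{Harris' theorem}\label{app:harris}

The argument below is that of Hairer and Mattingly \cite{HM}, written for measures as in \cite{CM}.

\begin{proof}[Proof of Theorem~\ref{thm:harris}]
Put $\beta:=\eta/(2K)$ and $\alpha':=\alpha+2K/R<1$, and let
\[
\theta:=\max\Big\{1-\frac\eta2,\ \alpha,\ \frac{2+\alpha'\beta R}{2+\beta R}\Big\}<1 .
\]
Fix $x,x'\in\cX$, and write $s:=W(x)+W(x')$ and $\Delta_{x,x'}:=\cP(x,\cdot)-\cP(x',\cdot)$. The Lyapunov condition gives
\[
\|\Delta_{x,x'}\|_\beta\le\|\Delta_{x,x'}\|_0+\beta(\alpha s+2K).
\]
If $s\le R$, the overlap condition gives $\|\Delta_{x,x'}\|_0\le2-2\eta$, so the right side is at most $2-\eta+\alpha\beta s$. If $s>R$, the right side is at most $2+\alpha'\beta s$, and the ratio $(2+\alpha'\beta s)/(2+\beta s)$ decreases in $s$. In both cases,
\begin{equation}\label{eq:dirac}
\|\Delta_{x,x'}\|_\beta\le\theta\big(2+\beta W(x)+\beta W(x')\big).
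\end{equation}

Let $\mathcal M$ be the set of probability measures that integrate $W$. It is complete for $\|\cdot\|_\beta$, and $\cP^*$ maps it into itself. For distinct $\mu,\mu'\in\mathcal M$, write the Jordan decomposition $\mu-\mu'=\xi^+-\xi^-$. The two parts have the same mass $m>0$, so
\[
\cP^*\mu-\cP^*\mu'=\frac1m\iint\Delta_{x,x'}\,\xi^+(dx)\,\xi^-(dx').
\]
Integrating \eqref{eq:dirac} gives $\|\cP^*\mu-\cP^*\mu'\|_\beta\le\theta\|\mu-\mu'\|_\beta$. By Banach's fixed point theorem, $\cP^*$ has a fixed point $\pi\in\mathcal M$. The asserted inequality follows for $\mu\in\mathcal M$, and for $\mu\notin\mathcal M$ its right side is infinite.

Finally, $\cP^n(x,A)\to\pi(A)$ for all $x$ and $A$, because $\delta_x\in\mathcal M$. If $\pi'$ is any invariant probability measure, dominated convergence gives $\pi'(A)=\int\cP^n(x,A)\,\pi'(dx)\to\pi(A)$. Hence $\pi'=\pi$.
\end{proof}

\end{appendices}

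\begin{thebibliography}{99}

\bibitem{Bass}
R.~F. Bass.
\newblock {\em Probabilistic Techniques in Analysis}.
\newblock Springer, 1995.

\bibitem{CTRM}
D.~Cai, L.~Tao, A.~V. Rangan, and D.~W. McLaughlin.
\newblock Kinetic theory for neuronal network dynamics.
\newblock {\em Communications in Mathematical Sciences}, 4(1):97--127, 2006.

\bibitem{CTSM}
D.~Cai, L.~Tao, M.~Shelley, and D.~W. McLaughlin.
\newblock An effective kinetic representation of fluctuation-driven neuronal networks with application to simple and complex cells in visual cortex.
\newblock {\em Proceedings of the National Academy of Sciences}, 101(20):7757--7762, 2004.

\bibitem{CM}
J.~A. Ca\~nizo and S.~Mischler.
\newblock Harris-type results on geometric and subgeometric convergence to equilibrium for stochastic semigroups.
\newblock arXiv:2110.09650, 2021.

\bibitem{CDZ}
J.~A. Carrillo, X.~Dou, and Z.~Zhou.
\newblock A simplified voltage-conductance kinetic model for interacting neurons and its asymptotic limit.
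\newblock arXiv:2203.02746, 2022.

\bibitem{CR}
J.~A. Carrillo and P.~Roux.
\newblock Nonlinear partial differential equations in neuroscience: from modelling to mathematical theory.
\newblock arXiv:2501.06015, 2025.

\bibitem{DKXZ}
X.~Dou, F.~Kong, W.~Xu, and Z.~Zhou.
\newblock A voltage-conductance kinetic system from neuroscience: probabilistic reformulation and exponential ergodicity.
\newblock arXiv:2305.03992, 2023.

\bibitem{DPSZ}
X.~Dou, B.~Perthame, D.~Salort, and Z.~Zhou.
\newblock Bounds and long term convergence for the voltage-conductance kinetic system arising in neuroscience.
\newblock {\em Discrete and Continuous Dynamical Systems}, 43(3\&4):1366--1382, 2023.

\bibitem{FM}
C.~Fonte Sanchez and S.~Mischler.
\newblock On the voltage-conductance kinetic equation.
\newblock arXiv:2408.02471, 2024.

\bibitem{FMS}
C.~Fonte Sanchez, S.~Mischler, and D.~Salort.
\newblock Existence of solutions to the voltage-conductance kinetic equation in a general conductivity regime.
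\newblock arXiv:2607.22112, 2026.

\bibitem{HM}
M.~Hairer and J.~C. Mattingly.
\newblock Yet another look at Harris' ergodic theorem for Markov chains.
\newblock In {\em Seminar on Stochastic Analysis, Random Fields and Applications VI}, Progress in Probability 63, pages 109--117, 2011.

\bibitem{KS}
I.~Karatzas and S.~E. Shreve.
\newblock {\em Brownian Motion and Stochastic Calculus}.
\newblock Springer, second edition, 1991.

\bibitem{LRR}
T.~Leli\`evre, M.~Ramil, and J.~Reygner.
\newblock A probabilistic study of the kinetic Fokker--Planck equation in cylindrical domains.
\newblock arXiv:2010.10157, 2020.

\bibitem{MSH}
J.~C. Mattingly, A.~M. Stuart, and D.~J. Higham.
\newblock Ergodicity for SDEs and approximations: locally Lipschitz vector fields and degenerate noise.
\newblock {\em Stochastic Processes and their Applications}, 101(2):185--232, 2002.

\bibitem{PS}
B.~Perthame and D.~Salort.
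\newblock On a voltage-conductance kinetic system for integrate and fire neural networks.
\newblock {\em Kinetic and Related Models}, 6(4):841--864, 2013.

\bibitem{Tanaka}
H.~Tanaka.
\newblock Stochastic differential equations with reflecting boundary condition in convex regions.
\newblock {\em Hiroshima Mathematical Journal}, 9(1):163--177, 1979.

\bibitem{Wu}
L.~Wu.
\newblock Large and moderate deviations and exponential convergence for stochastic damping Hamiltonian systems.
\newblock {\em Stochastic Processes and their Applications}, 91(2):205--238, 2001.

\end{thebibliography}

\end{document}
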